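# The kernel and the image of the rigid analytic regulator for arbitrary semi-stable reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pál proved that the rigid analytic regulator on the $K_2$ of a fibred surface in characteristic $p$ is injective modulo $p^n$ when the fiber at which it is taken is totally degenerate. We remove this hypothesis. We compute the kernel modulo $p^n$ for every split semi-stable fiber, and obtain a necessary and sufficient condition for injectivity. Up to bounded torsion, the only obstruction is the part of the Jacobian with good reduction, so for a simple Jacobian one non-separating node is enough. We also prove that the image is always $p$-saturated modulo constants, over any perfect field of constants.

## 1. Introduction and announcement of results

**Motivation 1.1.** In [22] Pál attached to a Mumford curve over a local field $F$ a regulator from the $K_2$ of the curve to the $F^*$-valued harmonic cochains on its dual graph. In [23] he studied it for curves coming from a surface in characteristic $p$, and found analogues of the conjectures of Beilinson and Bloch. The regulator is injective modulo $p^n$ ([23], Theorem 1.5). Over a finite field of constants its kernel is $p$-divisible and its image is $p$-saturated ([23], Corollary 1.7).

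His proof needs every component of the special fiber to be rational, since it recovers a differential form from its residues. The related work known to us either keeps this hypothesis, as Besser and Raskind [4] do over $p$-adic fields, or concerns the valuation of the regulator, as in the papers of Kondo–Yasuda [19], [20] and Chida–Kondo–Yamauchi [7].

The regulator makes sense for every semi-stable fiber. If the fiber has a single node, however, it takes values in at most one copy of $F^*$, whatever the genus, and the local argument breaks down. We replace it by a global one. The regulator of a class is the restriction of a Galois-equivariant homomorphism defined on the whole $p$-adic étale cohomology of the curve. So if the regulator vanishes, this homomorphism vanishes on all Galois conjugates of the cohomology of the dual graph. Their span can be determined with the theorems of Tsuzuki [26] and D'Addezio [9] on minimal slopes.

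**Notation 1.2.** All fields have characteristic $p>0$, apart from the coefficient fields $\mathbb Q$ and $\mathbb Q_p$. We write $L_s$ for a separable closure of a field $L$, and $G_L$ for its Galois group. Let $X$ be a smooth projective geometrically connected curve over $L$ with function field $E$. The tame symbol at a closed point $x$ is normalized by $\partial_x\{u,t\}=u(x)$, where $u$ is a unit and $t$ is a uniformizer. Put
$$\mathcal K(X)=\ker\Big(K_2(E)\to\bigoplus_xL(x)^*\Big),\qquad \mathcal K_n(X)=\ker\Big(K_2(E)/p^n\to\bigoplus_xL(x)^*/p^n\Big).$$
These are the groups $H^2_{\mathcal M}(X,\mathbb Z(2))$ and $H^2_{\mathcal M}(X,\mathbb Z/p^n(2))$.

A reduced projective curve is *split semi-stable* if its components are geometrically irreducible and its singular points are rational nodes with rational branches. The vertices of its dual graph $\Gamma$ are the components, and the oriented edges are the branches at the nodes. For an edge $e$, let $o(e)$ be the component containing it and let $\bar e$ be the other branch at the same node.

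For an abelian group $M$, let $\mathcal H(\Gamma,M)$ be the group of $M$-valued functions $\phi$ on the edges such that $\phi(\bar e)=-\phi(e)$ and $\sum_{o(e)=C}\phi(e)=0$ for each vertex $C$. Thus
$$\mathcal H(\Gamma,M)=H_1(\Gamma,\mathbb Z)\otimes M=\operatorname{Hom}(H^1(\Gamma,\mathbb Z),M).$$

**Notation 1.3.** Let $B$ be a smooth irreducible projective curve over a perfect field $k$, with function field $K$. Let $F$ be the completion of $K$ at a closed point $\infty$, and let $\kappa\subset F$ be its field of constants. Let $\pi:\mathfrak X\to B$ be a regular irreducible projective surface whose generic fiber $X$ is smooth and geometrically connected, and let $J$ be the Jacobian of $X$.

We assume that the fiber $\mathfrak X_\infty$ is split semi-stable, with dual graph $\Gamma$. Its components may have any genus. Every curve acquires such a fiber after a finite separable extension of $K$.

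Kato's residues at the nodes give homomorphisms
$$\{\cdot\}:\mathcal K(X)\to\mathcal H(\Gamma,F^*),\qquad \{\cdot\}_n:\mathcal K_n(X)\to\mathcal H(\Gamma,F^*/p^n),$$
which are recalled in the next chapter. For a totally degenerate fiber the first is Pál's regulator.

Let $U\subseteq B-\infty$ be a non-empty open subset and put $\mathfrak U=\pi^{-1}(U)$. Multiplicative groups of fields have no $p$-torsion. So an element of $H^0(\mathfrak U,K_2)$ which is divisible by $p^n$ in $K_2(K(X))$ is divisible by $p^n$ in $H^0(\mathfrak U,K_2)$, and
$$H^0(\mathfrak U,K_2)/p^n\subseteq\mathcal K_n(X).\tag{1.3.1}$$

**Definition 1.4.** Let $H=H^1_{et}(X_{K_s},\mathbb Z_p)$, and fix an embedding $K_s\to F_s$ over $K$. Coverings of $\Gamma$ give étale coverings of $X_F$, and this makes $H^1(\Gamma,\mathbb Z_p)$ a direct summand of the $\mathbb Z_p$-module $H$. Let $W$ be the submodule generated by its $G_K$-conjugates, and put
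$$Q=H/W.$$
Let $A$ be the largest abelian subvariety of $J$, defined over $K$, which has good reduction at $\infty$.

Our main result describes the kernel in these terms.

**Theorem 1.5.** *Let $n\ge1$.*

*(i) There is a canonical isomorphism*
$$\ker\{\cdot\}_n\cong\operatorname{Hom}_{G_K}(Q,K_s^*/p^n).$$
*This group has the same exponent as $Q/p^n$, and it is infinite unless $Q=0$.*

*(ii) Restriction to $A$ induces an isomorphism $Q\otimes\mathbb Q\cong H^1_{et}(A_{K_s},\mathbb Q_p)$.*

**Corollary 1.6.** *(i) The map $\{\cdot\}_n$ is injective if and only if the $G_K$-conjugates of $H^1(\Gamma,\mathbb F_p)$ span $H^1_{et}(X_{K_s},\mathbb F_p)$.*

*(ii) The kernels of the maps $\{\cdot\}_n$ have bounded exponent if and only if $A$ has $p$-rank zero. In this case $p^cQ=0$ for some $c$. Every element of $H^0(\mathfrak U,K_2)$ whose regulator is a $p^{n+c}$-th power is then divisible by $p^n$, and the kernel of $\{\cdot\}$ on $H^0(\mathfrak U,K_2)$ is $p$-divisible.*

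For a totally degenerate fiber the rank of $H^1(\Gamma,\mathbb Z_p)$ is the genus, so $H^1(\Gamma,\mathbb Z_p)=H$. Then (i) and (1.3.1) give Theorem 1.5 of [23]. More generally, suppose only that $\Gamma$ is not a tree. Then the condition in (i) holds whenever $H^1_{et}(X_{K_s},\mathbb F_p)$ is irreducible, and the condition in (ii) holds whenever $J$ is simple over $K$.

**Notation 1.7.** Following [23], we call a subgroup $I$ of an abelian group $M$ *$p$-saturated* if it is finitely generated and $I\otimes\mathbb Z_p\to\varprojlim M/p^n$ is injective.

Fix a finite Galois extension $K'/K$ over which $X$ has a regular projective model $\mathfrak X'$ all of whose fibers are split semi-stable. For a place $w$ of $K'$ and a subquotient $P$ of $J$, let $\Lambda_w(P)$ be the period lattice of $P$ at $w$ (see 4.1). If $w$ lies over $v\in B$, let $r_v(P)$ be the rank of the invariants of the decomposition group in $\Lambda_w(P)$.

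The valuation of the regulator at $w$ is the *tame regulator* $\operatorname{Reg}_w:\mathcal K(X)\to\Lambda_w(J)$. It is computed from the orders of tame symbols at the nodes. Let
$$R:\mathcal K(X)\to\bigoplus_w\Lambda_w(J/A)$$
be the induced map. Its target is free of finite rank.

**Theorem 1.8.** *(i) For $\xi\in\mathcal K(X)$, the cochain $\{\xi\}$ has values in $\kappa^*$ if and only if $R(\xi)=0$.*

*(ii) The image of $\mathcal K(X)$ in $\mathcal H(\Gamma,F^*/\kappa^*)$ is isomorphic to the image of $R$, and it is $p$-saturated. If $k$ is finite, the image in $\mathcal H(\Gamma,F^*)$ is $p$-saturated too.*

*(iii) The image of $H^0(\mathfrak U,K_2)$ in $\mathcal H(\Gamma,F^*/\kappa^*)$ has rank at most $\sum_{v\notin U}r_v(J/A)$. It is discrete if $U=B-\infty$.*

*(iv) If $r_v(A)=0$ for all $v\notin U$, the kernel of $\{\cdot\}$ on $H^0(\mathfrak U,K_2)$ is $p$-divisible.*

Thus the $p$-saturation in Corollary 1.7 of [23] does not need total degeneracy. Modulo constants, it does not need the finiteness of $k$ either.

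**Further results 1.9.** For a Mumford curve over $F$, with no global model assumed, the map $\{\cdot\}_n$ is bijective (Corollary 4.3). On the other hand, the constant $c$ in Corollary 1.6 cannot always be taken to be zero, even on $H^0(\mathfrak U,K_2)$ and even when $A=0$ (Example 6.8).

We do not prove that the kernel is finite. For finite $k$, the group $H^0(\mathfrak U,K_2)$ is finitely generated modulo a uniquely divisible subgroup ([20], §2.1). In the situation of Theorem 1.8(iv) the kernel is therefore finite modulo this subgroup. Its vanishing is predicted by Parshin's conjecture, and our methods do not reach it. Nor do we compute the rank of the image of $R$.

**Contents 1.10.** Chapter 2 defines the regulator and proves two reciprocity laws. Chapter 3 describes $\mathcal K_n(X)$ by étale coverings, and Chapter 4 compares this description with the regulator. Chapter 5 computes $Q\otimes\mathbb Q$. The results above are proved in Chapter 6.

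## 2. Kato's residue homomorphism and the regulator

**Notation 2.1.** For a closed point $x$ of a curve over $L$, put $\delta_x=\mathrm N_{L(x)/L}\circ\partial_x$. Weil's reciprocity law says that $\prod_x\delta_x(\eta)=1$. After an extension of $L$, the product of the $\delta_{x'}(\eta)$ over the points $x'$ above $x$ is $\delta_x(\eta)$.

In this chapter $F=\kappa((\varpi))$, where $\kappa$ is any perfect field, and $\mathcal O=\kappa[[\varpi]]$. Let $\mathbb M$ be the $\varpi$-adic completion of the fraction field of $\mathcal O[[z]]$. Its residue field is $\kappa((z))$. Kato's residue is the unique homomorphism $\operatorname{Res}:K_2(\mathbb M)\to F^*$ with the following two properties ([14]; see also [23], Proposition 3.2 and its proof).

(a) If $f,g$ lie in the fraction field of $\mathcal O[[z]]$, then $\operatorname{Res}\{f,g\}=\prod_{|z(x)|<1}\delta_x\{f,g\}$.

(b) If $f\equiv1\bmod\varpi^m$ with $m\ge1$, then $\operatorname{Res}\{f,g\}\equiv1\bmod\varpi^m$ for all $g\in\mathbb M^*$.

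These properties show that $\operatorname{Res}$ commutes with extensions of $F$. Let $\partial$ be the tame symbol of $\mathbb M$. For $c\in F^*$ and a unit $g$ of $\mathbb M$ with reduction $\bar g$, we have
$$\operatorname{Res}\{c,g\}=c^{\operatorname{ord}_z\bar g},\qquad \operatorname{ord}_\varpi\circ\operatorname{Res}=-\operatorname{ord}_z\circ\,\partial.\tag{2.1.1}$$
Indeed, by (b) it suffices to check this on symbols with entries in $F^*\cup\kappa((z))^*$, and there (a) applies.

**Definition 2.2.** Let $\mathcal X$ be a flat projective curve over $\mathcal O$, with smooth geometrically connected generic fiber $X$ and split semi-stable special fiber $Y$. We do not assume that $\mathcal X$ is regular. Let $E=F(X)$.

At each node $y$, fix an isomorphism of the completed local ring with
$$\mathcal S=\mathcal O[[u,v]]/(uv-a),\qquad 0\ne a\in\varpi\mathcal O.$$
The branch $e$ on which $u$ is a coordinate gives an embedding $\mathcal S\to\mathbb M$, with $u\mapsto z$ and $v\mapsto a/z$. For $\bar e$ we exchange $u$ and $v$.

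For $\eta\in K_2(E)$, let $\{\eta\}(e)\in F^*$ be the residue of its image in $K_2(\mathbb M)$. For Mumford curves this is the description of the regulator used in the proof of Theorem 6.10 of [23]. We use the same coordinates after extending $F$ and on coverings which are split over the nodes.

Write $x\to y$ if the closed point $x\in X$ specializes to $y$. For a component $C$, write $x\to C$ if $x$ specializes to a smooth point of $Y$ lying on $C$. Laws of the following kind are known from [14], [2], [21] and [22]. We include a proof of the form we need.

**Proposition 2.3.** *Let $\eta\in K_2(E)$.*

*(i) If $e,\bar e$ are the branches at a node $y$, then $\{\eta\}(e)\cdot\{\eta\}(\bar e)=\prod_{x\to y}\delta_x(\eta)$.*

*(ii) If $C$ is a component of $Y$, then $\prod_{o(e)=C}\{\eta\}(e)\cdot\prod_{x\to C}\delta_x(\eta)=1$.*

*Proof.* We may assume that $\kappa$ is algebraically closed.

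(i) Both sides make sense for a symbol $\{f,g\}$ with $f,g$ in the fraction field of $\mathcal S$, where $x$ runs through the annulus $|a|<|u|<1$. Their quotient $\epsilon(f,g)$ is bimultiplicative and antisymmetric. If $f,g\in F(u)^*$, then by (a) the left side is the product of the $\delta_x$ over $|u|<1$, times the product over $|u|>|a|$. So $\epsilon(f,g)=1$ by Weil's law on $\mathbb P^1$.

For fixed $g$, the function $\epsilon(\cdot,g)$ is continuous on $\mathcal S^*$ for the topology of the maximal ideal $\mathfrak n$. For the right side of (i) this is clear, since it is the finite product $\prod\mathrm N(f(x))^{\operatorname{ord}_xg}$. To compute a residue modulo $\varpi^m$, we may by (b) replace $g$ with an element of the fraction field of $\mathcal O[[z]]$. An element of $1+\mathfrak n^l$ is congruent modulo $\varpi^m$ in $\mathbb M$ to an element of $1+z^{l-2m}\mathcal O[[z]]$. By (a), the residue is then $1$ modulo $\varpi^m$ for large $l$.

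By the Weierstrass preparation theorem for annuli, the multiplicative group of the fraction field of $\mathcal S$ is $F(u)^*\mathcal S^*$. Moreover $F(u)\cap\mathcal S^*$ is dense in $\mathcal S^*$. Hence $\epsilon(f,g)=1$ when $g\in F(u)^*$. By antisymmetry and a second use of continuity, this holds for all $g$.

(ii) Let $\epsilon_C(\eta)$ be the left side. By (i) and Weil's law on $X$, we have $\prod_C\epsilon_C(\eta)=1$. For a smooth point $y\in C$, the product $\prod_{x\to y}\delta_x$ is a Kato residue by (a). So by (b) we have $\epsilon_C\{f,g\}\equiv1\bmod\varpi^m$ whenever $v_C(f-1)\ge m$, where $v_C$ is the valuation of $E$ attached to $C$.

Given $f$, weak approximation provides $f'$ with $v_C(f'/f-1)\ge m$ and $v_{C'}(f'-1)\ge m$ for all $C'\neq C$. Modulo $1+\varpi^m\mathcal O$ we get
$$\epsilon_C\{f,g\}\equiv\epsilon_C\{f',g\}\equiv\prod_{C'}\epsilon_{C'}\{f',g\}=1.$$
Since $m$ is arbitrary, the claim follows. $\square$

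In particular $\{\xi\}$ is harmonic for $\xi\in\mathcal K(X)$, and the same holds modulo $p^n$ for $\xi\in\mathcal K_n(X)$. This defines the maps of 1.3.

## 3. The reciprocity isomorphism

As a duality statement, the result of this chapter is close to Kato's relative duality [15] and, over local fields, to that of Kato and Saito [16]. We need an explicit form of it. The definition by norms imitates the constructions of Hazewinkel and Neukirch in local class field theory. The use of $d\log$ follows [23].

**Notation 3.1.** We use two theorems about a field $E$.

* The group $K_2(E)$ has no $p$-torsion (Suslin [24]).
* The map $d\log$ identifies $K_2(E)/p^n$ with $H^0_{et}(E,W_n\Omega^2_{\log})$ (Bloch–Gabber–Kato [5]). In particular $K_2(\cdot)/p^n$ satisfies Galois descent.

Until Theorem 3.6, let $L$ be separably closed with $[L:L^p]=p$. Its finite extensions are the fields $L^{1/q}$, where $q$ is a power of $p$. The norm $L^{1/q}\to L$ is the field isomorphism $s\mapsto s^q$.

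Let $X$ and $E$ be as in 1.2. Differentials are absolute unless a base is indicated. The space $\Omega^1_L$ has dimension one, and $\Omega^2_X=\Omega^1_L\otimes_L\Omega^1_{X/L}$. So the usual residues [25] give maps $\operatorname{res}_x:\Omega^2_E\to\Omega^1_L$ whose sum is zero. The Cartier operator $\mathbf C$ acts on $\Omega^1_L$ and on $\Omega^2_E$. The map $d\log$ identifies its fixed points with $L^*/p$ and $K_2(E)/p$ respectively.

**Lemma 3.2.** *For $\eta\in K_2(E)$ we have $\operatorname{res}_x(d\log\eta)=d\log\delta_x(\eta)$. The form $d\log\eta$ is regular at $x$ if and only if $\partial_x\eta$ is a $p$-th power.*

*Proof.* Choose an étale coordinate $t$ near $x$. Then $L(x)=L[t]/(P)$, where $P=t^q-b$ is a uniformizer at $x$ and $q=[L(x):L]$. Modulo symbols of units we have $\eta=\{u,P\}$ for a unit $u$. Changing $u$ modulo $P$ changes $d\log\eta$ by a regular form, so we may take $u\in L[t]$ of degree less than $q$. If $q=1$, both claims are clear.

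If $q>1$, then $dP=-db\ne0$, and so
$$d\log\{u,P\}=db\wedge\frac{u'(t)}{u(t)}\frac{dt}{P}.$$
Write $u'/u\equiv\sum_{i<q}h_it^i\bmod P$ with $h_i\in L$. In $\Omega^1_{L(x)}$ we have $d\log\bar u=\sum h_i\bar t^{\,i}d\bar t$. Hence the form is regular exactly when $d\bar u=0$, which proves the second claim.

The residue of the form is $h_{q-1}db$. Applying $\mathbf C^r$, where $q=p^r$, to the formula for $d\log\bar u$ gives $d\log\bar u=h_{q-1}^{1/q}d\bar t$. Transporting this by the norm isomorphism gives $d\log\mathrm N\bar u=h_{q-1}db$. $\square$

**Lemma 3.3.** *Let $D\ge0$ be a divisor on $X$, and let $\varphi$ be the Frobenius on $V=H^1(X,\mathcal O(-D))$. Then $1-\mathbf C$ is surjective on $H^0(X,\Omega^2_X(D))$. Serre duality identifies its kernel with $\operatorname{Hom}(V^\varphi,L^*/p)$, where $V^\varphi$ is the group of fixed points of $\varphi$.*

*Proof.* Serre duality gives $H^0(X,\Omega^2_X(D))=\operatorname{Hom}_L(V,\Omega^1_L)$. Every class in $V$ is represented by a Laurent series $h$ at a fixed rational point $x_0$ outside $D$. We have $\mathbf C(h^p\omega)=h\mathbf C(\omega)$, and expansion in a uniformizer shows that $\operatorname{res}_{x_0}$ commutes with $\mathbf C$. Therefore $\mathbf C$ acts on $\operatorname{Hom}_L(V,\Omega^1_L)$ by $\ell\mapsto\mathbf C\circ\ell\circ\varphi$.

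The space $V_0=V^\varphi\otimes_{\mathbb F_p}L$ embeds in $V$, and $\varphi$ is nilpotent on $V/V_0$. This is standard over the algebraic closure of $L$. It holds over $L$ because the scheme of fixed points is étale. Now consider
$$0\to\operatorname{Hom}_L(V/V_0,\Omega^1_L)\to\operatorname{Hom}_L(V,\Omega^1_L)\to\operatorname{Hom}(V^\varphi,\Omega^1_L)\to0.$$
On the first term $\mathbf C$ is nilpotent, so $1-\mathbf C$ is bijective. On the last term it acts through $\Omega^1_L$. There $1-\mathbf C$ has kernel $L^*/p$, and it is surjective because $(1-\mathbf C)(s^pd\log b)=(s^p-s)d\log b$. The snake lemma completes the proof. $\square$

**Lemma 3.4.** *Let $X'\to X$ be a connected finite étale Galois covering, with group $G$ and function field $E'$. Then $\mathrm N=\sum_{g\in G}g$ maps $K_2(E')/p^n$ onto $K_2(E)/p^n$. Its kernel is generated by the elements $(g-1)\eta$.*

*Proof.* Lemma 3.3 for $X'$ and all $D$ shows that
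$$0\to K_2(E')/p\to\Omega^2_{E'}\xrightarrow{1-\mathbf C}\Omega^2_{E'}\to0$$
is exact. The $G$-module $\Omega^2_{E'}=E'\otimes_E\Omega^2_E$ is induced, so $K_2(E')/p$ is cohomologically trivial. By Suslin's theorem $K_2(E')/p^n$ is an iterated extension of copies of this module. Hence its Tate cohomology vanishes in degrees $0$ and $-1$. Its group of invariants is $K_2(E)/p^n$ by Galois descent. $\square$

**Definition 3.5.** Suppose that $G$ is an abelian $p$-group. It acts freely on the closed points of $X'$, since the residue fields of $X$ are separably closed. Choose a map $\lambda$ from these points to $G$ such that $\lambda(gx')=g+\lambda(x')$. For $\xi\in\mathcal K_n(X)$ choose $\eta$ with $\mathrm N\eta=\xi$, and put
$$\rho_G(\xi)=\sum_{x'}\lambda(x')\otimes\delta_{x'}(\eta)\in G\otimes L^*/p^n.$$

Two choices of $\lambda$ differ by a function which is constant on fibers. The product of the $\delta_{x'}(\eta)$ over the fiber of $x$ is $\delta_x(\xi)=1$, so the sum does not depend on $\lambda$. Adding $(g-1)\eta'$ to $\eta$ changes the sum by $\pm g\otimes\prod_{x'}\delta_{x'}(\eta')$, which vanishes by Weil's law. So $\rho_G$ is a well-defined homomorphism.

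It is compatible with passage to a quotient $G/G_1$, as one sees by replacing $\eta$ with $\sum_{g\in G_1}g\eta$. The maximal abelian pro-$p$ quotient of $\pi_1(X)$ is the free $\mathbb Z_p$-module dual to $H=H^1_{et}(X,\mathbb Z_p)$. In the limit we get
$$\rho:\mathcal K_n(X)\to\operatorname{Hom}(H,L^*/p^n).$$
By construction $\rho$ commutes with automorphisms and extensions of $L$. It also commutes with the reduction maps and with $p:\mathcal K_{n-1}(X)\to\mathcal K_n(X)$.

**Theorem 3.6.** *Let $L$ be any field with $[L:L^p]=p$, and let $X$ be a curve over $L$ as in 1.2. Then $\rho$ induces an isomorphism*
$$\mathcal K_n(X)\cong\operatorname{Hom}_{G_L}\big(H^1_{et}(X_{L_s},\mathbb Z_p),L_s^*/p^n\big).$$

*Proof.* An element which becomes a $p^n$-th power in a separable extension is already one. Together with Galois descent, this gives $\mathcal K_n(X)=\mathcal K_n(X_{L_s})^{G_L}$. So we may assume that $L=L_s$.

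Let $n=1$. Take $0\ne c\in H^1_{et}(X,\mathbb F_p)=H^1(X,\mathcal O)^\varphi$, and let $X'$ be the corresponding covering, with $G=\mathbb F_p$. Choose $y\in E'$ with $g^*y=y+g$. For $x'$ above $x$, let $y_{x'}$ be the expansion of $y$ at $x'$, viewed in the completion of $E$ at $x$. Then $h_x=y_{x'}-\lambda(x')$ depends only on $x$.

The function $y$ trivializes the $\mathbb G_a$-torsor of $c$ generically, and $\lambda$ trivializes it over the completed local rings. So the adele $(h_x)$ represents $c$ in $H^1(X,\mathcal O)$, up to a universal sign. The residue theorem for $y\,d\log\eta$ on $X'$ and Lemma 3.2 give
$$\sum_x\operatorname{res}_x(h_x\,d\log\xi)+d\log\big(\rho(\xi)(c)\big)=0.$$
Thus $\rho$ is, up to sign, the map given by Serre duality. By Lemma 3.2, $\mathcal K_1(X)$ is the kernel of $1-\mathbf C$ on $H^0(X,\Omega^2_X)$. So $\rho$ is bijective by Lemma 3.3.

For general $n$, let $S$ be the cokernel of $K_2(E)\to\bigoplus_xL(x)^*$. Neither term of this map has $p$-torsion, so there is an exact sequence
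$$0\to\mathcal K_{n-1}(X)\xrightarrow{p}\mathcal K_n(X)\to\mathcal K_1(X)\to S/p^{n-1}\xrightarrow{p}S/p^n.$$
By induction and the five lemma, it suffices to show that the last map is injective. A rational point $x_0$ splits the norm $S\to L^*$, and $L^*$ has no $p$-torsion. It is therefore enough to prove that $S/[x_0,L^*]$ is $p$-divisible, where $[x,u]$ is the class of $u\in L(x)^*$.

Consider a generator $[x,u]$. Over some finite extension $L'$ of $L(x)$, the point $x'$ above $x$ satisfies $x'-x_0\sim pD$ for a divisor $D$. Write $u=\mathrm N_{L'/L(x)}u'$. On $X_{L'}$ we have $[x',u']=[x_0,u']+p[D,u']$. Pushing this forward to $X$ gives the claim. $\square$

## 4. The regulator and the coverings of the dual graph

**Notation 4.1.** Let $\mathcal X$, $X$ and $Y$ be as in 2.2, and let $\Gamma$ be the dual graph of $Y$. A finite quotient $G$ of $H_1(\Gamma,\mathbb Z)$ defines a connected covering $\Gamma'\to\Gamma$. Gluing copies of the normalized components of $Y$ according to $\Gamma'$ gives an étale $G$-covering $Y'\to Y$. It lifts to an étale covering $\mathcal X'\to\mathcal X$ with geometrically connected generic fiber. We obtain a surjection
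$$\psi:T_pJ\to H_1(\Gamma,\mathbb Z_p).$$
Here $T_pJ$ is the étale Tate module of the Jacobian, which is the maximal abelian pro-$p$ quotient of $\pi_1(X_{F_s})$. The dual of $\psi$ is the inclusion used in 1.4.

We also recall Raynaud's uniformization [6]. An abelian variety $P$ over $F$ with split semi-stable reduction is the analytic quotient of a semi-abelian variety with good reduction by a lattice $\Lambda(P)$. The functor $\Lambda$ is additive and is unchanged by extensions of $F$. We have $\Lambda(P)=0$ exactly when $P$ has good reduction. There is a natural surjection $T_pP\to\Lambda(P)\otimes\mathbb Z_p$. For the Jacobian, $\Lambda(J)=H_1(\Gamma,\mathbb Z)$ and this surjection is $\psi$.

**Theorem 4.2.** *For $\xi\in\mathcal K_n(X)$, the restriction of $\rho(\xi)$ to $H^1(\Gamma,\mathbb Z_p)$ is $\{\xi\}_n$.*

*Proof.* The identity can be checked after a separable extension of $F$, so we may assume that $\kappa$ is algebraically closed. Take $G=H_1(\Gamma,\mathbb Z/p^n)$ and the covering $\mathcal X'$ above. After a further finite separable extension, there is $\eta\in K_2(F(X'))/p^n$ with $\mathrm N\eta=\xi$.

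The group $G$ acts freely on the components and on the nodes of $Y'$. Choose an equivariant map $\lambda$ from these to $G$. For a closed point $x'$, put $\lambda(x')=\lambda(y')$ if $x'\to y'$ for a node $y'$, and put $\lambda(x')=\lambda(C')$ if $x'\to C'$. Let $y(e')$ be the node of a branch $e'$. Both parts of Proposition 2.3 together give
$$\rho_G(\xi)=\sum_{x'}\lambda(x')\otimes\delta_{x'}(\eta)=\sum_{e'}\big(\lambda(y(e'))-\lambda(o(e'))\big)\otimes\{\eta\}(e').$$

The difference in parentheses depends only on the image $e$ of $e'$ in $\Gamma$. Call it $\mu(e)$. The product of the $\{\eta\}(e')$ over the branches $e'$ above $e$ is $\{\xi\}_n(e)$. Since $\{\xi\}_n$ is alternating, we get
$$\rho_G(\xi)=\sum_{\{e,\bar e\}}\big(\mu(e)-\mu(\bar e)\big)\otimes\{\xi\}_n(e).$$
Now $\mu(e)-\mu(\bar e)=\lambda(o(\bar e'))-\lambda(o(e'))$ is the cocycle of the covering $\Gamma'\to\Gamma$. So the right side is the image of the cycle $\{\xi\}_n$ under $H_1(\Gamma,\mathbb Z)\to G$. $\square$

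**Corollary 4.3.** *If all components of $Y$ are rational, then $\{\cdot\}_n:\mathcal K_n(X)\to\mathcal H(\Gamma,F^*/p^n)$ is an isomorphism.*

*Proof.* The rank of $T_pJ$ is at most the genus, which here is the rank of $H_1(\Gamma,\mathbb Z)$. So $\psi$ is bijective and $G_F$ acts trivially on $T_pJ$. By Hilbert's Theorem 90 we have $(F_s^*/p^n)^{G_F}=F^*/p^n$. Now apply Theorems 3.6 and 4.2. $\square$

## 5. The Galois span of the cohomology of the dual graph

The next proposition is a consequence of the work of Tsuzuki [26] and D'Addezio [9]. Ambrosi [1] used the same ingredients to study the étale Abel–Jacobi map on Mordell–Weil groups.

**Proposition 5.1.** *Let $P$ be an abelian variety over a finitely generated field $K_0$. Every Galois-stable subspace of $H^1_{et}(P_{K_{0,s}},\mathbb Q_p)$ is the image of an idempotent of $\operatorname{End}_{K_0}(P)\otimes\mathbb Q_p$.*

*Proof.* We may assume that the subspace is non-zero. Extend $P$ to an abelian scheme with constant Newton polygon over a smooth connected variety over a finite field. Let $\mathcal M$ be the $F$-isocrystal given by its first crystalline cohomology. We use the following results.

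1. $\mathcal M$ comes from an overconvergent $F$-isocrystal [11], which is semi-simple ([9], §5; see also [1], §1.4). The functor from overconvergent to convergent $F$-isocrystals is fully faithful [18].
2. Every endomorphism of $\mathcal M$ comes from $\operatorname{End}_{K_0}(P)\otimes\mathbb Q_p$ ([3] and [10], Theorem 2.6).
3. Unit-root $F$-isocrystals are equivalent to $p$-adic representations of the fundamental group [8]. The unit-root part of $\mathcal M$ corresponds to $H^1_{et}(P_{K_{0,s}},\mathbb Q_p)$.
4. Let $\mathcal N\subseteq\mathcal M$ be a subobject, and let $\overline{\mathcal N}$ be the smallest subobject which contains it and comes from an overconvergent $F$-isocrystal. Then $\mathcal N$ and $\overline{\mathcal N}$ have the same first step in their slope filtrations ([9], Theorem 1.2.2).

By (3), the subspace corresponds to a unit-root subobject $\mathcal N$. By (4), this is the unit-root part of $\overline{\mathcal N}$. By (1) and (2), $\overline{\mathcal N}$ is the image of an idempotent of $\operatorname{End}_{K_0}(P)\otimes\mathbb Q_p$. This idempotent maps the unit-root part of $\mathcal M$ onto $\mathcal N$. $\square$

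From now on we use the notation of the introduction.

**Theorem 5.2.** *The space $W\otimes\mathbb Q$ is the kernel of the surjection $H\otimes\mathbb Q\to H^1_{et}(A_{K_s},\mathbb Q_p)$.*

*Proof.* The restriction map is surjective by Poincaré's reducibility theorem. It kills $H^1(\Gamma,\mathbb Q_p)$ because $\Lambda(A)=0$. It is $G_K$-equivariant, so it kills $W$.

For the converse, choose a finitely generated subfield $k_0\subseteq k$ over which $B$, $\infty$ and $\mathfrak X$ are defined and the fiber at $\infty$ is split. Let $K_0$ and $\infty_0$ be the resulting function field and place. The subspace $H^1(\Gamma,\mathbb Q_p)$ is stable under a decomposition group at $\infty_0$.

Since $\infty$ is the only point of $B$ above $\infty_0$, each place of $K_{0,s}$ above $\infty_0$ extends to a place of $K_s$ above $\infty$. Hence $G_K$ permutes the former places transitively. Every $G_{K_0}$-conjugate of $H^1(\Gamma,\mathbb Q_p)$ is therefore a $G_K$-conjugate, and $W\otimes\mathbb Q$ is $G_{K_0}$-stable. By Proposition 5.1 it is the image of $\epsilon^*$ for an idempotent $\epsilon\in\operatorname{End}_K(J)\otimes\mathbb Q_p$.

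The map $(1-\epsilon)^*$ kills $H^1(\Gamma,\mathbb Q_p)$, so $1-\epsilon$ kills $\Lambda(J)\otimes\mathbb Q_p$. An endomorphism $\beta$ of $J$ kills $\Lambda(J)$ exactly when $\Lambda(\beta J)=0$, that is, when $\beta J\subseteq A$. So
$$0\to\operatorname{Hom}_K(J,A)\to\operatorname{End}_K(J)\to\operatorname{End}(\Lambda(J))$$
is exact, and it remains exact after tensoring with $\mathbb Q_p$. Thus $1-\epsilon\in\operatorname{Hom}_K(J,A)\otimes\mathbb Q_p$. If $h\in H\otimes\mathbb Q$ restricts to zero on $A$, it follows that $h=\epsilon^*h\in W\otimes\mathbb Q$. $\square$

## 6. The kernel and the image of the regulator

**6.1. Proof of Theorem 1.5.** Claim (ii) is Theorem 5.2.

The extension $F_s/K_s$ is separable, so $K_s^*/p^n\to F_s^*/p^n$ is injective. By Theorem 4.2, a class $\xi\in\mathcal K_n(X)$ has trivial regulator exactly when $\rho(\xi)$ vanishes on $H^1(\Gamma,\mathbb Z_p)$. Since $\rho(\xi)$ is $G_K$-equivariant, this happens exactly when it vanishes on $W$. Theorem 3.6 now gives the isomorphism in (i).

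The exponent of the kernel clearly divides that of $Q/p^n$. Assume that $Q\neq0$, and choose $\chi:Q\to\mathbb Z/p^n$ of maximal order. Let $K_1/K$ be a finite Galois extension, with group $G$, through which $G_K$ acts on $Q/p^n$. For $f\in K_1^*$ the formula
$$\phi_f(h)=\prod_{g\in G}g(f)^{\chi(g^{-1}h)}$$
defines an equivariant homomorphism $Q\to K_1^*/p^n\subseteq K_s^*/p^n$.

Infinitely many places $w$ of $K_1$ have trivial decomposition group. To see this, pass to the Galois closure over a separating subfield $k(t)\subseteq K$. The values on $k[t]$ of the minimal polynomial of an integral primitive element have infinitely many prime factors, and almost all of these split completely.

For such a $w$, choose $f$ of order $1$ at $w$ and of order $0$ at the other conjugates of $w$. Then $\operatorname{ord}_w\circ\phi_f=\chi$, which gives the exponent. Each $\phi_f$ has non-zero order at only finitely many places, so we obtain infinitely many different homomorphisms. $\square$

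**6.2. Proof of Corollary 1.6.** Claim (i) follows from Theorem 1.5 and Nakayama's lemma. The kernels have bounded exponent exactly when $Q$ is finite, and by Theorem 1.5(ii) the rank of $Q$ is the $p$-rank of $A$.

Suppose that $p^cQ=0$ and that $\{\xi\}$ is a $p^{n+c}$-th power. Then $p^c\xi$ vanishes in $\mathcal K_{n+c}(X)$. By Suslin's theorem and (1.3.1), $\xi$ is divisible by $p^n$ in $H^0(\mathfrak U,K_2)$. In particular, if $\{\xi\}=1$ then $\xi=p\xi'$, and $\{\xi'\}=1$ because $F^*$ has no $p$-torsion. $\square$

For finite $k$ and $i=2$, the next lemma is the argument with weights used in Proposition 6.5 of [23].

**Lemma 6.3.** *Let $k$ be the perfect closure of a finitely generated field. Let $Z$ be a smooth connected projective variety over $k$, and let $i\in\{1,2\}$. An element of $\varprojlim K_i(k(Z))/p^n$ with trivial residue along every prime divisor of $Z$ is zero.*

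*Proof.* By [5] and [12], these elements form the group $\varprojlim H^0(Z,W_n\Omega^i_{\log})$. It is torsion-free, because $K_i(k(Z))$ has no $p$-torsion. The slope spectral sequence degenerates modulo torsion [13]. So the group embeds in the part of $H^i_{crys}(Z)\otimes\mathbb Q$ on which Frobenius acts as $p^i$.

Spread $Z$ out to a smooth projective family over a smooth connected $\mathbb F_p$-variety $T$ whose function field has perfect closure $k$. After shrinking $T$, the $i$-th cohomology $F$-isocrystal has a slope filtration. Its piece of slope $i$ is a Tate twist of a unit-root $F$-isocrystal, which corresponds to a representation $V$ of $\pi_1(T)$. The part of cohomology considered above is $V^{G_k}=V^{\pi_1(T)}$.

If this were non-zero, then $q^i$ would be an eigenvalue of Frobenius on the $i$-th cohomology of a fiber over a field with $q$ elements. This contradicts Deligne's theorem in its crystalline form [17]. $\square$

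Put $\widehat{\mathcal K}(X)=\varprojlim\mathcal K_n(X)$. The maps $\rho$, $\{\cdot\}$, $\operatorname{Reg}_w$ and $R$ extend to this group, with values in the $p$-completions of their targets.

**Proposition 6.4.** *Let $k$ be the perfect closure of a finitely generated field, and let $\xi\in\widehat{\mathcal K}(X)$.*

*(i) If $\operatorname{Reg}_w(\xi)=0$ for all $w$, then $\xi=0$.*

*(ii) The regulator $\{\xi\}$ is trivial if and only if $R(\xi)=0$.*

*Proof.* (i) By Galois descent we may work on $\mathfrak X'$. Let $C$ be a component of a fiber. The tame symbol $\partial_C\xi$ has order zero at the branches of the nodes, by the hypothesis and (2.1.1). It has order zero at the other points of $C$, because the Gersten complex is a complex and the horizontal tame symbols of $\xi$ are trivial. Lemma 6.3 for the normalization of $C$ shows that $\partial_C\xi$ is trivial. The same lemma for $\mathfrak X'$ gives $\xi=0$.

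(ii) Let $\alpha\in\operatorname{End}_K(J)$ be the composite of $J\to J/A$ with a homomorphism $J/A\to J$ having finite kernel. By Theorem 5.2 we have $W\otimes\mathbb Q=\alpha^*H\otimes\mathbb Q$. By Theorem 3.6 there is a unique element $\alpha\xi\in\widehat{\mathcal K}(X)$ with
$$\rho(\alpha\xi)=\rho(\xi)\circ\alpha^*.$$
As in 6.1, $\{\xi\}$ is trivial exactly when $\rho(\xi)$ kills $W$. The group $\varprojlim K_s^*/p^n$ is torsion-free, so this is equivalent to $\alpha\xi=0$.

Theorem 4.2 at the place $w$ and the naturality of $\psi$ give $\operatorname{Reg}_w(\alpha\xi)=\alpha\operatorname{Reg}_w(\xi)$. So by (i), $\alpha\xi=0$ exactly when $\alpha\operatorname{Reg}_w(\xi)=0$ for all $w$. Since $\Lambda_w(J/A)\to\Lambda_w(J)$ is injective, this means that $R(\xi)=0$. $\square$

**6.5. Proof of Theorem 1.8(i) and (ii).** Consider finitely many elements of $\mathcal K(X)$. They are defined over the perfect closure of a finitely generated subfield of $k$. After enlarging this subfield, so are $\mathfrak X$, $\infty$, $A$, $\mathfrak X'$ and the singular fibers of $\mathfrak X'$ with their splittings. The regulators commute with the extension of constants back to $k$, and this extension is separable. Hence Proposition 6.4 holds for elements of $\mathcal K(X)\otimes\mathbb Z_p$ over every perfect $k$, where the vanishing in (i) is understood in $\widehat{\mathcal K}(X)$.

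The kernel of $F^*\to\varprojlim F^*/p^n$ is $\kappa^*$, which gives (i). Consequently the image $I$ of $\mathcal K(X)$ in $\mathcal H(\Gamma,F^*/\kappa^*)$ is isomorphic to the image of $R$, and so it is finitely generated.

Suppose that an element of $I\otimes\mathbb Z_p$ dies in the $p$-completion of the target, and lift it to $\xi\in\mathcal K(X)\otimes\mathbb Z_p$. Then $R(\xi)=0$ by Proposition 6.4. By flatness, $I\otimes\mathbb Z_p$ embeds in $\bigoplus_w\Lambda_w(J/A)\otimes\mathbb Z_p$, so the element is zero. Thus $I$ is $p$-saturated. If $k$ is finite, then $\kappa^*$ is finite of order prime to $p$, and the last assertion of (ii) follows. $\square$

**6.6. Proof of Theorem 1.8(iii) and (iv).** Let $\xi\in H^0(\mathfrak U,K_2)$. If $w$ lies over $U$, the valuation attached to a component of the fiber of $\mathfrak X'$ at $w$ has a center on $\mathfrak U$. So the tame symbol of $\xi$ along this component is trivial, and $\operatorname{Reg}_w(\xi)=0$ by (2.1.1). By transport of structure, the family $(\operatorname{Reg}_w(\xi))_w$ is invariant under $\operatorname{Gal}(K'/K)$. This gives the bound on the rank.

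Suppose that $U=B-\infty$ and that the values of $\{\xi\}$ are units. Then $\operatorname{Reg}_w(\xi)=0$ for $w$ above $\infty$ as well. Hence $R(\xi)=0$, and $\{\xi\}$ has values in $\kappa^*$. So the image is discrete.

For (iv), suppose that $\{\xi\}=1$. By (i), each $\operatorname{Reg}_w(\xi)$ lies in $\Lambda_w(A)\otimes\mathbb Q$. It is invariant under the decomposition group, so under our hypothesis it vanishes for every $w$. By Proposition 6.4(i) and (1.3.1), we have $\xi=p\xi'$ in $H^0(\mathfrak U,K_2)$. As before, $\{\xi'\}=1$. $\square$

**Remark 6.7.** Suppose that $J$ is simple and that $e$ is a branch at a non-separating node. Evaluation at $e$ is a non-zero element of $H^1(\Gamma,\mathbb Z)$. Its annihilator in the division algebra $\operatorname{End}_K(J)\otimes\mathbb Q$ is zero, so the same holds in $\operatorname{End}_K(J)\otimes\mathbb Q_p$. The proof of Theorem 5.2 then shows that its conjugates span $H\otimes\mathbb Q$. As in 6.1 and 6.2, the single coordinate $\xi\mapsto\{\xi\}(e)\in F^*$ has $p$-divisible kernel on $H^0(\mathfrak U,K_2)$.

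**Example 6.8.** We show that $A=0$ does not imply injectivity on $H^0(\mathfrak U,K_2)/p$. Let $K=\mathbb F_2(t)$, let $\infty$ be the place $t=0$, and let $X$ be the plane quartic
$$(y^2+y+tb)\,b=1,\qquad\text{where } b=w^2+w+ty^2.$$
Its reduction is $(y^2+y)(w^2+w)=1$. This is a geometrically irreducible curve of geometric genus one, with two split nodes on the line at infinity. At each node $t$ occurs as the linear term of the equation. So the total space is regular along this fiber and $X$ is smooth. Put $x=1/b$, so that
$$y^2+y=x+t/x.$$

We first check that $A=0$. Adjoin a root $s$ of $s^2+s=t$. Then $z=w+sy$ satisfies
$$z^2+z=sx+(1+st)/x.$$
So over $K(s)$ the curve $X$ is a $(\mathbb Z/2)^2$-covering of the $x$-line. Its Jacobian is isogenous to the product of the two elliptic curves just displayed and the conjugate of the second. Their $j$-invariants are
$$t^{-2},\qquad \big(s(1+st)\big)^{-2},\qquad \big((s+1)(1+st+t)\big)^{-2}.$$
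Each has a pole at one or both of the places $s=0$ and $s=1$ above $\infty$. Since $A$ has good reduction at both places, $A=0$.

Now let
$$\xi=\{y/(y+1),\,x^2/t\}.$$
Each entry takes the value $1$ at the zeros and poles of the other. So $\xi\in\mathcal K(X)$, and $\xi\in H^0(\mathfrak U,K_2)$ for small $U$. Modulo $2$ it equals $\{t,y/(y+1)\}$. The pair $t,y$ is a separating transcendence basis of $K(X)$, so $d\log\xi\ne0$ and $\xi$ is not divisible by $2$.

On the other hand, $y/(y+1)$ has orders $0,0,2,-2$ at the four branches of the special fiber. By (2.1.1), all values of $\{\xi\}$ are squares. Hence the regulator is not injective modulo $2$, and $Q$ is finite and non-zero.
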